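# A short proof of the classification of 3-braid L-space knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Vafaee proved that every L-space knot that is a closed 3-braid is a twisted torus knot. We give a one-page proof, which compares two elementary bounds on the trace of a product of $2\times2$ matrices. In a separate section we determine exactly which of these twisted torus knots are L-space knots.

## 1. Introduction

A knot in $S^3$ is an *L-space knot* if some nontrivial surgery on it, of either sign, is an L-space. Let $\sigma_1,\sigma_2$ be the positive generators of the braid group $B_3$. Put $\delta=\sigma_1\sigma_2$, and let $C=\delta^3$ be the full twist, which is central.

For integers $m,r$ with $3\nmid m$, the *twisted $(3,m)$ torus knot* $K(m,r)$ is the closure of $\delta^m\sigma_1^{2r}$. It is the torus knot $T(3,m)$ with $r$ full twists added on two adjacent strands. As in [LV], both signs are allowed, and so is $r=0$. The mirror image of $K(m,r)$ is $K(-m,-r)$.

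**Theorem 1** (Lee–Vafaee [LV]). *If the closure of $\beta\in B_3$ is an L-space knot, then it is a twisted $(3,m)$ torus knot. More precisely, $\beta$ is conjugate to*
$$\delta^m,\qquad \delta^{3k-1}\sigma_1^{2s},\qquad\text{or}\qquad \delta^{3k+1}\sigma_1^{-2s}\qquad(m,k\in\mathbb Z,\ s\ge1).$$

**The previous proof.** The only earlier proof I know is that of [LV]. It expresses the Alexander polynomial through the Jones polynomial, and imports from Futer–Kalfagianni–Purcell [FKP] formulas for the first three and last three Jones coefficients of an alternating 3-braid. It then tracks possible cancellations through cases and subcases. The contradictions come from the Ozsváth–Szabó restriction on the Alexander polynomial and from a theorem of Hedden–Watson [HW] on its second coefficient.

**What is new.** We replace the coefficient formulas and the cancellation analysis by one inequality,
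$$pq+2\ \le\ \text{trace}\ \le\ p+q+3 .$$
It leaves a single exceptional word, which takes one line to exclude. The Jones polynomial, [FKP] and [HW] are not used. Section 2 is the whole proof of Theorem 1, including the normal form for 3-braids. It quotes only the following two standard facts, both also used in [LV].

**(A)** (Ozsváth–Szabó [OS1, Corollary 1.3]; see [OS2] for non-integer slopes.) The nonzero coefficients of the Alexander polynomial $\Delta$ of an L-space knot are $\pm1$ and alternate in sign. Hence *every sum of consecutive coefficients of $\Delta$ lies in $\{-1,0,1\}$.*

**(B)** (Burau; see [Bi, Theorem 3.11].) Let $\psi$ be the representation of $B_3$ with
$$\psi(\sigma_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad \psi(\sigma_2^{-1})=\begin{pmatrix}1&0\\1&-t^{-1}\end{pmatrix}.$$
If $\beta$ closes to a knot, then its Alexander polynomial, normalized by a suitable unit $\pm t^j$, satisfies
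$$P(t):=\det\bigl(I-\psi(\beta)\bigr)=(1+t+t^2)\,\Delta(t).$$

The upper bound on the trace is modelled on the inequality $\det K\le 2g(K)+1$ for L-space knots, which Lidman and Moore [LM] applied to pretzel knots. Here we bound the Burau trace instead of the knot determinant, which makes the bound independent of the number of full twists.

Section 3, which is not needed for Theorem 1, settles the converse.

**Theorem 2.** *A knot that is a closed 3-braid is an L-space knot if and only if it or its mirror image is $K(m,r)$ for some $m\ge1$ and $r\ge0$.*

The "if" part is due to Vafaee [V], who computed knot Floer complexes from genus one Heegaard diagrams. We give a short surgery proof. The "only if" part is the form in which the classification is sometimes quoted (see [T]), but it is sharper than Theorem 1. The last paragraph of the arXiv version of [LV] asserts that all knots listed in Theorem 1 are L-space knots. This needs correcting: for example, $K(4,-2)$ has Alexander polynomial $2-3t+2t^2$. The correction does not affect Theorem 1.

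## 2. Proof of Theorem 1

Write $\sim$ for conjugacy in $B_3$.

**Normal form.** This step is classical (Schreier [S], Murasugi [Mu]). Put $\eta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Then
$$\eta^2=\delta^3=C,\qquad \sigma_1=\delta^{-1}\eta,\qquad \sigma_2^{-1}=\delta\eta^{-1}.$$
Modulo $C$ we have $\eta^2=\delta^3=1$. So a shortest word in $\delta^{\pm1},\eta$ representing a conjugate of $\beta$ modulo $C$ either has at most one letter, or alternates cyclically between $\delta^{\pm1}$ and $\eta$. Hence $\beta$ is conjugate to $\delta^m$, to $C^k\eta$, or to $C^kw$, where $w$ is a product of $p$ letters $\sigma_1$ and $q$ letters $\sigma_2^{-1}$ in some order.

In the first case we are done. Since the closure is a knot, $\beta$ permutes the strands by a 3-cycle. This excludes $C^k\eta$. So we may assume $\beta=C^kw$, and for the same reason $p,q\ge1$ and $p+q$ is even.

**The inequality.** Let $F(t)=\operatorname{tr}\psi(w)$. Since $\psi(C)=t^3I$ and $\det\psi(\sigma_i)=-t$,
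$$P(t)=1-t^{3k}F(t)+t^{6k+p-q}.\tag{1}$$
By (B), each coefficient of $P$ is a sum of three consecutive coefficients of $\Delta$. By (A), it lies in $\{-1,0,1\}$.

The matrices in (B) show that $F$ involves only the $p+q+1$ powers $t^{-q},\dots,t^{p}$. By (1), $t^{3k}F$ differs from $-P$ by two monomials with coefficient $1$. So the absolute values of the coefficients of $F$ add up to at most $(p+q+1)+2$, and
$$F(-1)\le p+q+3 .$$

At $t=-1$ the matrices in (B) are $I+U$ and $I+V$, where
$$U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Expand the product $\psi(w)$. Every term has nonnegative entries. The term $I$ has trace $2$. There are $pq$ terms that use exactly one $U$ and one $V$, and each has trace $1$. So
$$F(-1)\ge pq+2 .$$

Together these give $(p-1)(q-1)\le2$. Since $p+q$ is even, either $q=1$, or $p=1$, or $p=q=2$.

**Conclusion.** If $q=1$, then $p$ is odd and
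$$\beta\sim C^k\sigma_2^{-1}\sigma_1^{p}=\delta^{3k-1}\sigma_1^{p+1}.\tag{2}$$
If $p=1$, then $q$ is odd and, because $\sigma_2=\delta\sigma_1\delta^{-1}$,
$$\beta\sim C^k\sigma_1\sigma_2^{-q}=\delta^{3k+1}\sigma_2^{-q-1}\sim\delta^{3k+1}\sigma_1^{-q-1}.\tag{3}$$
Both have the required form.

If $p=q=2$, then $w\sim(\sigma_1\sigma_2^{-1})^2$, since the only other cyclic word, $\sigma_1^2\sigma_2^{-2}$, is a pure braid. The matrix $\psi(\sigma_1\sigma_2^{-1})$ has trace $1-t-t^{-1}$ and determinant $1$, so
$$F=(1-t-t^{-1})^2-2=t^{-2}-2t^{-1}+1-2t+t^2 .$$
Then $t^{3k+1}$ has coefficient $2$ in $P=1-t^{3k}F+t^{6k}$, a contradiction. $\qquad\blacksquare$

## 3. The exact list

Call an L-space knot *positive* or *negative* if it has an L-space surgery of that sign. Mirroring exchanges the two notions. For Theorem 2 we use two more general facts.

**(C)** (Rasmussen–Rasmussen [RR, Proposition 1.3 and Theorem 1.6].) If a compact connected oriented 3-manifold with torus boundary has at least two L-space fillings, then its L-space filling slopes form an interval in the circle of slopes $\mathbb Q\cup\{\infty\}$.

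**(D)** ([OS2]; see also [H, Lemma 2.13].) On a positive L-space knot of genus $g$, every positive slope $f\ge2g-1$ gives an L-space. This applies to positive torus knots, which have positive lens space surgeries [Mo].

Let $c$ be an unknot with linking number $\ell\ne0$ with a knot $K$. Let $K_n$ be the result of $n$ full twists along $c$. Fix an integer $f$, and let $Y(x)$ be surgery on $K\cup c$ with coefficients $(f,-1/x)$. For an integer $n$, a Rolfsen twist gives $Y(n)=S^3_{f+n\ell^2}(K_n)$. The next lemma is a standard use of (C); part (a) is essentially [BT, Lemma 2.1].

**Lemma 3.**

(a) *If $f>0$ and both $Y(0)=S^3_f(K)$ and $Y(\infty)$ are L-spaces, then $K_n$ is a positive L-space knot for all $n\ge0$.*

(b) *If $K_a$ and $K_b$ are positive L-space knots, so is $K_n$ for $a\le n\le b$. The same holds for negative L-space knots.*

*Proof.* Let $f>0$. The linking matrix shows that $Y(-f/\ell^2)$ has infinite first homology, so it is not an L-space. By (C), if $Y(0)$ and $Y(N)$ are L-spaces for some $0<N\le\infty$, then so is $Y(x)$ for all $x\in[0,N]$. Taking $N=\infty$ gives (a). For (b), reindex so that $a=0$, take $N=b$, and choose $f$ large using (D). Mirroring gives the negative case. $\blacksquare$

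### Proof of the "if" part of Theorem 2

Fix $r\ge0$ and $m\in\{1,2\}$. Let $K=K(m,r)$ and let $c$ be the braid axis, so that $K_n=K(m+3n,r)$. It suffices to check the hypotheses of Lemma 3(a) with $f=3m+3r+1$.

Since $\delta=\sigma_1\sigma_2$ and $\delta^2=\sigma_1^2\sigma_2\sigma_1$, we have $\delta^m\sigma_1^{2r}\sim\sigma_1^{2r+2m-1}\sigma_2$. Thus $K=T(2,2r+2m-1)$, which has genus $r+m-1$. By (D), $Y(0)$ is an L-space.

We show that $Y(\infty)$ is a lens space. Let $T$ be the closure of $\delta^m$. Take a disc bounded by $c$ that meets $T$ in three points, and let $d$ be a circle in it around the first two. Then $Y(\infty)$ is surgery on $T\cup c\cup d$ with coefficients $(f-4r,\,0,\,-1/r)$.

After the $0$-surgery on $c$, the disc closes up to a sphere. In that sphere, the other side of $d$ is a disc meeting $T$ once. So $d$, with its framing, is isotopic in the complement of $T$ to a meridian of $T$. Removing this meridian by a Rolfsen twist adds $r$ to the coefficient of $T$. Hence $Y(\infty)$ is surgery on $T\cup c$ with coefficients $(f-3r,0)=(3m+1,0)$.

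Now $T$ lies on a Heegaard torus, with surface framing $3m$, and $c$ is the core of one of the two solid tori. Surgery on $c$ replaces that solid torus by another. Surgery on $T$ with coefficient $3m+1$ changes the gluing by a Dehn twist. So $Y(\infty)$ has a genus one Heegaard splitting. Its first homology has order $9$, so it is a lens space. $\blacksquare$

### Proof of the "only if" part of Theorem 2

Torus knots $K(m,0)$ have the required form. By Theorem 1, after mirroring, it remains to consider
$$J_{k,s}=K(3k+1,-s),\qquad s\ge1 .$$
Three cases are immediate.

- If $k<0$, the mirror image is $K(-3k-1,s)$.
- If $k=0$, then $J_{0,s}=T(2,1-2s)$, whose mirror image is $K(1,s-1)$.
- If $k\ge1$ and $s=1$, then $J_{k,1}=K(3k-1,1)$, by (2) and (3) with $p=q=1$.

We show that $J_{k,s}$ is not an L-space knot when $k\ge1$ and $s\ge2$. By (3), it is the closure of $C^k\sigma_1\sigma_2^{1-2s}$. Multiplying the matrices and using (1) gives
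$$P=1+t^{6k+2-2s}-t^{3k}\sum_{i=1-2s}^{1}(-t)^i .$$

If $k=1$, the constant term of $P$ is at least $2$, because $i=-3$ contributes $+1$. By (A) and (B), $J_{1,s}$ is not an L-space knot.

If $s=2$, then $P=1+t^{3k-3}(1-t+t^2-t^3+t^4)+t^{6k-2}$. In the power series $P/(1-t^3)=\Delta/(1-t)$, the coefficient of $t^{3k-3}$ is $2$. This coefficient is a sum of consecutive coefficients of $\Delta$. By (A), $J_{k,2}$ is not an L-space knot.

Now take any $k\ge1$ and $s\ge2$, and apply Lemma 3(b) twice.

- Varying $s$ is twisting along a circle with $\ell=2$. The knot $J_{k,0}=T(3,3k+1)$ is a positive L-space knot and $J_{k,2}$ is not. So $J_{k,s}$ is not a positive L-space knot.
- Varying $k$ is twisting along the braid axis, with $\ell=3$. The knot $J_{0,s}=T(2,1-2s)$ is a negative L-space knot and $J_{1,s}$ is not. So $J_{k,s}$ is not a negative L-space knot. $\blacksquare$

**Remark.** The Alexander polynomial alone cannot prove Theorem 2. The formula for $P$ shows that $J_{2,4}=K(7,-4)$, which is not an L-space knot, has the same Alexander polynomial as $T(2,7)$.
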